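\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}

\title[Group actions free outside a point]
{Finite group actions are birationally free outside a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a faithful action of a finite group on a projective variety of dimension
at least two is birational to an action on a normal projective variety which is free
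away from a single point, and that in characteristic zero this variety can be taken
smooth away from the point. Thus simultaneous resolution, which fails in general by a
result of Abhyankar, is always possible outside one point in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of automorphisms of a projective variety $M$ over an
algebraically closed field $k$. This paper is about the non-free locus
\begin{equation}\label{nonfree}
\bigcup_{g \in G,\; g \ne 1} Y^g
\end{equation}
of a normal projective $G$-variety $Y$ which is $G$-birational to $M$.
The problem is to determine how small this locus can be made.

\medskip

There are strong restrictions on it. Koll\'ar and Szab\'o showed that if an abelian
subgroup of $G$ fixes a smooth point of $M$, then it has a fixed point on every such $Y$
\cite[Proposition A.2]{RY}. On a surface, a pointwise fixed curve of positive genus
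appears on every smooth model. These curves are the main invariant in the classification
of elements of prime order in the plane Cremona group \cite{BB, dF}, and by the work of
Bogomolov and Prokhorov \cite{BP} they also obstruct stable linearization.

\medskip

In the language of fields the problem is related to simultaneous resolution. Given a
finite separable extension of function fields $L/K$, one looks for a finite morphism
$Y \to X$ of smooth projective varieties which induces it. Abhyankar proved that already
for surfaces there may be no such morphism \cite{Ab}. The usual substitute in
characteristic zero is to take $X$ smooth with a normal crossing branch divisor, and then
$Y$ is in general singular in codimension two. Ramification can be avoided completely if
one is allowed to change the function field, as in the construction of Godeaux and Serre
\cite{S1} and in the discriminant avoidance theorem of Starr and de Jong \cite{SdJ}.

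\medskip

We show that, with the function field unchanged, the stabilizers and the singularities
can all be moved into one point.

\begin{theorem}\label{main-thm}
Let a finite group $G$ act faithfully on a projective variety $M$ of dimension at least
two. Then there exist a normal projective $G$-variety $Y$, a fixed point $y \in Y$ and a
$G$-equivariant birational morphism
\[
Y \setminus \{y\} \to M
\]
such that $G$ acts freely on $Y \setminus \{y\}$.
If $\chr k = 0$, we may require in addition that $Y \setminus \{y\}$ is smooth.
\end{theorem}

\begin{theorem}\label{thm-fields}
Let $L/K$ be a finite separable extension of function fields of dimension at least two.
Then $L/K$ is induced by a finite morphism $f\colon Y \to X$ of normal projective varieties
which is \'etale over the complement of a point $x \in X$, and such that $f^{-1}(x)$ is a
single point $y$. If $\chr k = 0$, we may require in addition that $X \setminus \{x\}$ and
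$Y \setminus \{y\}$ are smooth.
\end{theorem}

The order of $G$ is allowed to be divisible by the characteristic. We have not found
these statements in the literature, either as results or as conjectures.

\begin{remark}
The theorems are optimal in the following sense. They are false for curves, since a
curve has only one normal projective model. By the result of Koll\'ar and Szab\'o the
locus (\ref{nonfree}) cannot be made empty in general. Finally the point $y$ has to be
singular for most groups, see Section \ref{sec-point}.
In positive characteristic we obtain only normality of $Y$, because our proof of
smoothness uses resolution of singularities and Bertini's theorem.
\end{remark}

\begin{example}\label{ex-cyclic}
Let $G = \Z/m$ with $m$ invertible in $k$. Then $k(M) = K(z)$, where $K = k(M)^G$ and $G$
multiplies $z$ by roots of unity. If $h_1, \dots, h_n$ generate $K$, then
\[
(z, zh_1, \dots, zh_n)\colon M \dashrightarrow (\P^1)^{n+1}
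\]
is equivariant and birational onto its image. The action on the target is free outside
the finite set $\{0, \infty\}^{n+1}$, so for such groups it is easy to make
(\ref{nonfree}) finite.

This argument does not extend to the diagonal action of $G = (\Z/2)^2$ on $\P^2$ in
characteristic zero. Any projective target of an equivariant rational map from $\P^2$ has
a fixed point. If the target is smooth and of positive dimension, then the tangent space
at this point contains a character of $G$, and the kernel of the character fixes a
subvariety of positive dimension.
\end{example}

The proof is based on varieties which are projective up to a finite set. We call them
punctured models and introduce them in Section \ref{sec-models}. The main step is
Theorem \ref{thm-cyclic}: the ramification of a cyclic extension can be removed on a
punctured model which maps to any punctured model given in advance. This allows us to
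treat several cyclic extensions one after another.

In Section \ref{sec-fixed} we apply this to cyclic extensions of $k(M)$ itself, one for
each element of prime order in $G$, and make the non-free locus finite. For this reason
no solvability assumption on $G$ is needed. In Section \ref{sec-contract} we pass from a
finite set to one point, remove the other singularities and prove Theorems
\ref{main-thm} and \ref{thm-fields}.

In Section \ref{sec-point} we discuss the remaining singular point. Sections
\ref{sec-torsors} and \ref{sec-pencils} contain consequences for torsors, Galois
cohomology and pencils.

\subsection*{Notation}

The base field $k$ is algebraically closed. Varieties are integral, and points are closed.
A function field is a finitely generated extension of $k$ of positive transcendence
degree, which we call its dimension. We say that a rational function $h$ is
\emph{defined} at a point $P$ if it is a morphism to $\P^1$ near $P$, that is if
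$h \in \OO_P$ or $1/h \in \OO_P$. In characteristic $p$ we write $\wp(h) = h^p - h$.

\section{Punctured models}
\label{sec-models}

A \emph{model} of a function field $K$ is a normal projective variety $X$ together with
an identification $k(X) = K$.

\begin{definition}
A punctured model of $K$ is an open subset $U = X \setminus S$, where $X$ is a model of
$K$ and $S \subset X$ is a non-empty finite set. A punctured model $U'$ dominates $U$ if
the birational map $U' \dashrightarrow U$ is a morphism.
\end{definition}

Domination is transitive. Note that we do not ask the morphism $U' \to U$ to be proper,
or to extend to the projective models.

Let $L/K$ be a finite separable extension and let $V$ be a normal variety with function
field $K$. We say that $L/K$ is \emph{unramified over $V$} if the normalization of $V$ in
$L$ is \'etale over $V$.

\begin{lemma}\label{lem-pullback}
Let $V' \to V$ be a birational morphism of normal varieties. If $L/K$ is unramified over
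$V$, then it is unramified over $V'$, and the normalization of $V'$ in $L$ is the base
change of the normalization of $V$ in $L$.
\end{lemma}
\begin{proof}
The base change is finite and \'etale over $V'$, hence normal, and its generic fiber is
$\Spec L$.
\end{proof}

Models will be constructed as follows. Let $u_1, \dots, u_n \in K$ be such that $K$ is a
finite extension of $k(u_1, \dots, u_n)$. Take the closure of the image of
\[
(u_1, \dots, u_n)\colon \Spec K \to (\P^1)^n
\]
and normalize it in $K$. We call the result the model \emph{associated with}
$u_1, \dots, u_n$. It is finite over $(\P^1)^n$, and each $u_i$ is defined at all of its
points.

\begin{lemma}\label{lem-coord}
Let $X \setminus S$ be a punctured model of $K$. There exist non-zero generators
$h_1, \dots, h_N$ of $K$ over $k$, regular at the points of $S$, with the following
property. If all $h_i$ are defined at a point $P$ of another model $X'$ of $K$, then the
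birational map $X' \dashrightarrow X$ is a morphism near $P$.
\end{lemma}
\begin{proof}
Embed $X$ in a projective space and choose homogeneous coordinates $x_0, \dots, x_n$ none
of which vanishes at a point of $S$. Let $h_1, \dots, h_N$ be the list of the ratios
$x_i/x_j$.

Suppose that these are defined at $P$. Then the condition $x_i/x_j \in \OO_P$ is a
transitive relation on the indices under which any two indices are comparable. Hence
there is an index $j$ with $x_i/x_j \in \OO_P$ for all $i$, and these functions define
the map near $P$.
\end{proof}

\begin{lemma}\label{lem-root}
Let $P$ be a point of a normal variety, let $h$ be a non-zero rational function and let
$p$ be a prime. If $h^p$ or $h^p - h$ is defined at $P$, then so is $h$.
\end{lemma}
\begin{proof}
If the given function lies in $\OO_P$, then $h$ is integral over $\OO_P$. Otherwise its
inverse $\epsilon$ lies in $\OO_P$. Then $g = 1/h$ satisfies
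\[
g^p = \epsilon \qquad \text{or} \qquad g^p + \epsilon g^{p-1} = \epsilon
\]
respectively, so $g$ is integral over $\OO_P$. Since $\OO_P$ is integrally closed, the
lemma follows.
\end{proof}

\section{Cyclic extensions}
\label{sec-cyclic}

\begin{theorem}\label{thm-cyclic}
Let $L/K$ be a cyclic extension of function fields of prime degree $p$. Every punctured
model $U$ of $K$ is dominated by a punctured model $U'$ over which $L/K$ is unramified.
\end{theorem}

The model is associated with a family of functions indexed by the vertices of a cube.
Each vertex gives an equation for $L/K$, and the edges issuing from any one vertex
recover the coordinates of the old model.

\begin{proof}
Write $U = X \setminus S$ and choose $h_1, \dots, h_N$ as in Lemma \ref{lem-coord}.
Let $\mathfrak r \subset K$ be the set of functions which are regular and vanish at all
points of $S$. For every $a \in K$ there is $f \ne 0$ such that
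\begin{equation}\label{eq-f}
f \in \mathfrak r, \qquad fa \in \mathfrak r.
\end{equation}
Indeed $S$ lies in an affine open subset $\Spec R \subset X$. If $a = b/c$ with
$b, c \in R$, we take for $f$ the product of $c$ and a non-zero element of $R$ vanishing
on $S$.

\medskip

\emph{The case $p \ne \chr k$.} We have $L = K(a^{1/p})$ for some $a \in K^*$. Replacing
$a$ by $af^p$, with $f$ as in (\ref{eq-f}), we may assume that $a \in \mathfrak r$.
For every subset $I \subset \{1, \dots, N\}$ put
\[
u_I = a \prod_{i \in I} h_i^p.
\]
Then $u_I \in \mathfrak r$ and $L = K(u_I^{1/p})$. The field generated by the $u_I$
contains all $h_i^p$, so $K$ is finite over it. Let $X'$ be the model associated with the
$u_I$. Let $S' \subset X'$ be a non-empty finite set containing the preimage of
$\{0, \infty\}^{2^N}$, and put $U' = X' \setminus S'$.

Let $P \in U'$. By construction some $u_I$ is a unit of $\OO_P$. The algebra
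$\OO_P[T]/(T^p - u_I)$ is then \'etale over $\OO_P$, so $L/K$ is unramified near $P$.

Given $i$, let $J$ be obtained from $I$ by adding or removing $i$. Then
\[
u_J / u_I = h_i^{\pm p}.
\]
As $u_J$ is defined at $P$ and $u_I$ is a unit, $h_i^p$ is defined at $P$. By Lemma
\ref{lem-root} all $h_i$ are defined at $P$, and by Lemma \ref{lem-coord} the map
$X' \dashrightarrow X$ is a morphism near $P$. If it sent $P$ to a point of $S$, then
$u_I \in \mathfrak r$ would vanish at $P$, which is not the case. Thus $U'$ dominates $U$.

\medskip

\emph{The case $p = \chr k$.} Now $L$ is obtained by adjoining a root of $\wp(T) = a$ for
some $a \in K$. With $f$ as in (\ref{eq-f}) we replace $a$ by
\[
a + \wp(1/f) = \frac{1 - f^{p-1} + af^p}{f^p}.
\]
The numerator takes the value $1$ at the points of $S$, so we may assume that
$1/a \in \mathfrak r$. Put
\[
u_I = a + \sum_{i \in I} \wp(h_i).
\]
Since the $h_i$ are regular at the points of $S$, we have $1/u_I \in \mathfrak r$. Each
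equation $\wp(T) = u_I$ defines $L$. The field generated by the $u_I$ contains all
$\wp(h_i)$, so $K$ is finite over it. Let $X'$ be the model associated with the $u_I$,
let $S'$ be a non-empty finite set containing the preimage of
$(\infty, \dots, \infty)$, and put $U' = X' \setminus S'$.

Let $P \in U'$. Some $u_I$ lies in $\OO_P$. The algebra $\OO_P[T]/(\wp(T) - u_I)$ is
\'etale over $\OO_P$, so $L/K$ is unramified near $P$. For $i$ and $J$ as above,
\[
u_J - u_I = \pm \wp(h_i)
\]
is the difference of a function defined at $P$ and a function regular at $P$, so it is
defined at $P$. By Lemmas \ref{lem-root} and \ref{lem-coord} the map
$X' \dashrightarrow X$ is a morphism near $P$. If it sent $P$ to a point of $S$, then
$1/u_I$ would vanish at $P$, contrary to $u_I \in \OO_P$. Thus $U'$ dominates $U$.
\end{proof}

\begin{corollary}\label{cor-several}
Let $L_1, \dots, L_r$ be cyclic extensions of $K$ of prime degrees. Every punctured model
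of $K$ is dominated by a punctured model over which all $L_j/K$ are unramified.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm-cyclic} to $L_1, \dots, L_r$ in turn. By Lemma \ref{lem-pullback}
the extensions already treated remain unramified at each step.
\end{proof}

\section{Removing fixed points}
\label{sec-fixed}

We first show that the fixed points of an automorphism are branch points of a suitable
cover. The passage to an extension of degree $p^2$ is borrowed from the proof of the
Artin--Schreier theorem on fields with finite absolute Galois group.

\begin{lemma}\label{lem-fixed}
Let $\sigma$ be a $k$-automorphism of prime order $p$ of a function field $L$. There is a
cyclic extension $L_\sigma/L$ of degree $p$ with the following property. If $\sigma$ acts
regularly on a model $Y$ of $L$, and $L_\sigma/L$ is unramified near a point $P \in Y$,
then $\sigma P \ne P$.
\end{lemma}
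\begin{proof}
Let $F \subset L$ be the fixed field of $\sigma$. The map
\[
H^1(F, \Z/p^2) \to H^1(F, \Z/p)
\]
is surjective. For $p \ne \chr k$ this follows from Kummer theory, since $k$ contains the
roots of unity of order $p^2$. For $p = \chr k$ it follows from $H^2(F, \Z/p) = 0$
\cite[II.2.2]{S2}. A lift to $\Z/p^2$ of a surjective character with values in $\Z/p$ is
surjective. Hence $L$ is contained in a cyclic extension $L_\sigma/F$ with Galois group
$\Gamma = \Z/p^2$, and $\Gal(L_\sigma/L) = p\Gamma$.

Suppose that $\sigma P = P$. Let $Z$ be the normalization of $Y$ in $L_\sigma$. Then
$\Gamma$ acts on $Z$ and preserves the fiber over $P$. Since $Z \to Y = Z/p\Gamma$ is
\'etale over $P$, this fiber consists of $p$ points, and $p\Gamma$ permutes them freely.
On the other hand a group of order $p^2$ acting on $p$ points has non-trivial
stabilizers, and every non-trivial subgroup of $\Gamma$ contains $p\Gamma$. This is a
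contradiction.
\end{proof}

\begin{theorem}\label{thm-finite}
Let a finite group $G$ act faithfully on a projective variety $M$ of positive dimension.
Then there exist a model $Y$ of $k(M)$ on which $G$ acts regularly and a finite
$G$-invariant set $T \subset Y$, such that $G$ acts freely on $Y \setminus T$ and the
birational map $Y \setminus T \dashrightarrow M$ is a morphism.
\end{theorem}
\begin{proof}
Let $L = k(M)$. Removing a point from the normalization of $M$ gives a punctured model of
$L$. We apply Corollary \ref{cor-several} to it and to the extensions $L_\sigma/L$, where
$\sigma$ runs over all elements of prime order in $G$. We obtain a punctured model
$V = W \setminus S$ of $L$, with a birational morphism $V \to M$, over which all
$L_\sigma/L$ are unramified.

The group need not act regularly on $W$, and we correct this in the standard way. Let
$\phi\colon M \dashrightarrow W$ be the birational map, and let $Y$ be the normalization of
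the closure of the image of
\[
M \dashrightarrow \prod_{g \in G} W, \qquad m \mapsto \big(\phi(gm)\big)_{g \in G}.
\]
This map is equivariant for the action $h \cdot (w_g)_g = (w_{gh})_g$ on the product. So
$Y$ is a model of $L$ on which $G$ acts regularly. Let $\psi\colon Y \to W$ be the projection
to the factor $g = 1$. It is a birational morphism, and the projection to the factor $g$
is $\psi \circ g$. Since $Y$ is finite over the product, the $G$-invariant set
\[
T = \{ P \in Y : \psi(gP) \in S \text{ for all } g \in G \}
\]
is finite.

Let $P \in Y \setminus T$. There is a point $Q = gP$ with $\psi(Q) \in V$. By Lemma
\ref{lem-pullback} all $L_\sigma/L$ are unramified near $Q$. By Lemma \ref{lem-fixed} no
element of prime order fixes $Q$. Thus the stabilizer of $Q$ is trivial, and so is the
stabilizer of $P$. Moreover $Y \dashrightarrow M$ is a morphism near $Q$, where it factors
through $V$. By equivariance it is a morphism near $P$.
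\end{proof}

\section{Contraction to one point}
\label{sec-contract}

The next construction is a version of the classical parametrization of a monoid
hypersurface $e\xi = s$, in which the divisor $e = 0$ is contracted to the vertex.

\begin{theorem}\label{thm-point}
Let $L/K$ be a finite extension of function fields of dimension at least two. Every
punctured model of $K$ is dominated by a punctured model of the form
$X' \setminus \{x'\}$, where $x'$ has exactly one preimage in the normalization of $X'$ in
$L$. If $\chr k = 0$, we may require that $X' \setminus \{x'\}$ is smooth.
\end{theorem}
\begin{proof}
Let $X \setminus S$ be the given punctured model. Let $\pi\colon \widetilde X \to X$ be a
projective resolution of singularities if $\chr k = 0$, and the identity otherwise. Let
$Y$ and $\widetilde Y$ be the normalizations of $X$ and $\widetilde X$ in $L$.

\medskip

\emph{Step 1: the divisor to be contracted.}
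The morphism $\pi$ is the blow up of an ideal sheaf \cite[II.7.17]{H}. Hence there is an
effective Cartier divisor $E_0$ on $\widetilde X$, possibly zero, such that $-E_0$ is
$\pi$-ample. Choose an ample effective Cartier divisor $D$ on $X$ containing
$S \cup \pi(E_0)$, and put $E = E_0 + \pi^*D$. The support of $E$ is $\pi^{-1}(D)$, and
$-E$ is $\pi$-ample. So there is an ample line bundle $H$ on $X$ for which
\[
A = \pi^*H \otimes \OO(-E)
\]
is ample. After multiplying $H$ and $E$ by the same positive integer we may assume that
$H$ and $A$ are very ample. Let $e$ be the section of $\OO(E)$ defining $E$.

Let $F \subset \widetilde Y$ be the preimage of the support of $E$, and let $F_i$ be its
irreducible components. The preimage of $D$ in $Y$ is the support of an ample divisor on
a normal projective variety of dimension at least two, so it is connected
\cite[III.7.9]{H}. The morphism $\widetilde Y \to Y$ has connected fibers
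\cite[III.11.4]{H}. Therefore $F$ is connected.

Let $s \in H^0(X, H)$ be a general section. We use the same letter for its pull-backs.
Then $s$ does not vanish at any point of $S$, and it does not vanish identically on any
non-empty intersection $F_i \cap F_j$, the case $i = j$ included. Hence
\[
F^\circ = F \cap \{s \ne 0\}
\]
is connected and meets every $F_i$.

\medskip

\emph{Step 2: the new model.}
Let $\mathbf P \to \widetilde X$ be the $\P^1$-bundle of lines in $\OO \oplus A$, with
fiber coordinates $[\xi_0 : \xi_1]$. The complement of the section
$\Sigma = \{\xi_0 = 0\}$ is the total space of $A$, with coordinate $\xi = \xi_1/\xi_0$.
For a basis $a_0, \dots, a_n$ of $H^0(\widetilde X, A)$ the morphism
\[
c = [\xi_1 : \xi_0 a_0 : \dots : \xi_0 a_n]\colon \mathbf P \to \P^{n+1}
\]
maps $\mathbf P$ onto the cone over $\widetilde X \subset \P^n$. It contracts $\Sigma$ to
the vertex $v$ and identifies $\mathbf P \setminus \Sigma$ with the complement of $v$ in
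the cone.

Let $B \subset \mathbf P$ be the closure of the rational section $\xi = s/e$. On $B$ we
have
\begin{equation}\label{eq-monoid}
e\, \xi_1 = s\, \xi_0,
\end{equation}
and $B \to \widetilde X$ is an isomorphism over $\{s \ne 0\}$. The variety $c(B)$ has
function field $K$. Let $X'$ and $Y'$ be its normalizations in $K$ and in $L$.

\medskip

\emph{Step 3: there is only one point over $v$.}
Let $Z$ be the normalization of $B$ in $L$. It has surjective birational morphisms to
$\widetilde Y$ and to $Y'$. Let $\Delta \subset Z$ be the preimage of $\Sigma$. It is the
support of an effective Cartier divisor, so it has pure codimension one. It is finite
over $\Sigma \simeq \widetilde X$, hence over $\widetilde Y$. By (\ref{eq-monoid}) the
section $e$ vanishes on $\Delta$. Therefore every component of $\Delta$ maps onto one of
the $F_i$, and so $\Delta \cap \{s \ne 0\}$ is dense in $\Delta$.

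Over $\{s \ne 0\}$ the morphism $Z \to \widetilde Y$ is an isomorphism, and by
(\ref{eq-monoid}) it identifies $\Delta \cap \{s \ne 0\}$ with $F^\circ$. Thus $\Delta$ is
non-empty and connected. The fiber of $Y' \to c(B)$ over $v$ is finite and is the image of
$\Delta$, so it is a single point. It follows that the fiber of $X' \to c(B)$ over $v$ is a
single point $x'$, and that $x'$ has one preimage in $Y'$.

\medskip

\emph{Step 4: domination and smoothness.}
The variety $X' \setminus \{x'\}$ is the normalization of $B \setminus \Sigma$, so it has a
birational morphism to $X$. Over the points of $S$ we have $e = 0$ and $s \ne 0$, and
(\ref{eq-monoid}) gives $\xi_0 = 0$. Hence the image of this morphism lies in
$X \setminus S$.

Assume that $\chr k = 0$. The variety $\mathbf P \setminus \Sigma$ is smooth. On it, the
section $e\xi$ and the sections coming from $H^0(X,H)$ span a base point free linear system
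in the pull-back of $H$. By Bertini's theorem the divisor $\{e\xi = s\}$ is smooth for
general $s$. The variety $B \setminus \Sigma$ is an irreducible component of this divisor.
So it is smooth, and it coincides with $X' \setminus \{x'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Put $L = k(M)$ and $K = L^G$. Let $Y_1$ and $T \subset Y_1$ be given by Theorem
\ref{thm-finite}. Adding an orbit to $T$ we may assume that $T$ is non-empty. Then
$U_1 = (Y_1 \setminus T)/G$ is a punctured model of $K$, and $Y_1 \setminus T \to U_1$ is a
$G$-torsor.

Apply Theorem \ref{thm-point} to $U_1$ and $L/K$. We obtain a punctured model
$U = X \setminus \{x\}$ dominating $U_1$. Let $Y$ be the normalization of $X$ in $L$. The
group $G$ acts on $Y$ and fixes the unique point $y$ over $x$. By Lemma
\ref{lem-pullback}
\[
Y \setminus \{y\} = U \times_{U_1} (Y_1 \setminus T).
\]
This is a $G$-torsor over $U$, so the action on it is free. It has an equivariant
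birational morphism to $Y_1 \setminus T$ and hence to $M$. If $\chr k = 0$, then $U$ may be
taken smooth, and $Y \setminus \{y\}$ is smooth because it is \'etale over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fields}]
Let $L'/K$ be the Galois closure of $L/K$, with group $G$, and let
$G_0 = \Gal(L'/L)$. Apply Theorem \ref{main-thm} to the normalization in $L'$ of any model
of $K$. If $Y'$ is the resulting $G$-variety, then $Y'/G_0 \to Y'/G$ has the required
properties.
\end{proof}

\section{The singular point}
\label{sec-point}

In this section $\chr k = 0$. The obstructions mentioned in the Introduction are now
carried by the point $y$.

\begin{lemma}\label{lem-sing}
Let $Y$ and $y$ be as in Theorem \ref{main-thm}.
\begin{enumerate}
\item If $G$ has a non-cyclic abelian subgroup, then $Y$ is singular at $y$.
\item If $M$ is a smooth surface and an element $g \ne 1$ fixes pointwise a curve
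$C \subset M$ of positive genus, then the singularity $y \in Y$ is not rational.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $y$ is smooth, and let $G_0 \subset G$ be abelian and non-cyclic. The
representation $T_yY$ contains a character of $G_0$, and this character is trivial on some
$g \ne 1$. The fixed locus $Y^g$ is smooth at $y$ with tangent space $(T_yY)^g \ne 0$. This
contradicts $Y^g = \{y\}$.

(2) The element $g$ preserves the valuation defined by $C$ and acts trivially on its
residue field. So $g$ fixes pointwise the center of this valuation on $Y$, and the center
is $y$. Thus $C$ is an exceptional curve on a resolution of $y$. All exceptional curves
over a rational surface singularity are rational \cite{Ar}.
\end{proof}

Smooth projective rational varieties over $\C$ are simply connected. With one singular
point there is no restriction left on the finite quotients of the fundamental group of
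the smooth locus.

\begin{corollary}\label{cor-pi1}
For every finite group $G$ and every $n \ge 2$ there is a normal projective rational
complex variety $X$ of dimension $n$, smooth outside a point $x$, such that
$\pi_1(X \setminus \{x\})$ surjects onto $G$.
\end{corollary}
\begin{proof}
By the Riemann existence theorem $G$ is a Galois group over $\C(t_1)$, and hence over
$K = \C(t_1, \dots, t_n)$. Theorem \ref{thm-fields} gives a connected \'etale $G$-cover of
$X \setminus \{x\}$.
\end{proof}

\section{Torsors and cohomology classes}
\label{sec-torsors}

Anything which is induced from a finite Galois extension extends to the complement of a
point. For torsors we use the following theorem of Chernousov, Gille and Reichstein
\cite[Theorem 1.1]{CGR}. If $\mathbf G$ is a linear algebraic group over an algebraically
closed field $k$ of characteristic zero, then there is a finite subgroup
$G \subset \mathbf G$ such that $H^1(K, G) \to H^1(K, \mathbf G)$ is surjective for every
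field extension $K/k$.

\begin{theorem}\label{thm-torsors}
Let $K$ be a function field of dimension at least two. Let $\alpha$ be either
\begin{enumerate}
\item a Galois cohomology class in $H^i(K, A)$, where $A$ is a finite abelian group with
trivial Galois action, or
\item a torsor over $K$ under a linear algebraic $k$-group $\mathbf G$, where
$\chr k = 0$.
\end{enumerate}
Then there is a punctured model $U = X \setminus \{x\}$ of $K$, smooth if $\chr k = 0$,
such that $\alpha$ extends to a class in $H^i_{\text{\'et}}(U, A)$, respectively to a
$\mathbf G$-torsor over $U$.
\end{theorem}
\begin{proof}
In case (1) there is a finite Galois extension $L/K$, with group $\Gamma$, such that
$\alpha$ is inflated from $H^i(\Gamma, A)$. In case (2) the theorem quoted above gives a
finite Galois extension $L/K$, with group $\Gamma$, such that $\alpha$ is induced from the
$\Gamma$-torsor $\Spec L$ by a homomorphism $\Gamma \to \mathbf G(k)$.

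By Theorem \ref{thm-fields} the torsor $\Spec L$ extends to a $\Gamma$-torsor over some $U$
as in the statement. In case (1) we use the map
$H^i(\Gamma, A) \to H^i_{\text{\'et}}(U, A)$ defined by this torsor, which restricts to
inflation at the generic point. In case (2) we take the induced $\mathbf G$-torsor.
\end{proof}

Taking $\mathbf G = PGL_n$ we see that in characteristic zero every central simple algebra
over $K$ is the generic fiber of an Azumaya algebra on the complement of a point in a
projective variety, this complement being smooth.

\section{Pencils}
\label{sec-pencils}

The main theorem also has a consequence which involves smooth varieties only.

\begin{theorem}\label{thm-pencil}
Let $\chr k = 0$, and let $G$ and $M$ be as in Theorem \ref{main-thm}. Then $M$ is
$G$-birational to a smooth projective $G$-variety $M'$ with a surjective $G$-invariant
morphism $t\colon M' \to \P^1$ with connected fibers, such that $G$ acts freely outside the
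fiber $t^{-1}(0)$.
\end{theorem}
\begin{proof}
Let $Y$ and $y$ be given by Theorem \ref{main-thm}, with $Y \setminus \{y\}$ smooth. Embed
$X = Y/G$ in a projective space, and let $x$ be the image of $y$. By Bertini's theorem
there is a linear form $\ell_0$ with $\ell_0(x) \ne 0$ which defines a smooth divisor on
$Y$. Let $\ell_1$ be a linear form which vanishes at $x$ but not on all of $X$, and put
$t = \ell_1/\ell_0$. A general member of the pencil which these forms define on $Y$ is
smooth. It is connected, being ample, so it is irreducible.

Let $M'$ be a $G$-equivariant resolution \cite[3.9.1]{Kol} of the closure of the graph of
$t\colon Y \dashrightarrow \P^1$. A general fiber of $M' \to \P^1$ is birational to a general
member of the pencil, so all fibers are connected. A point of $M'$ with non-trivial
stabilizer maps to $y$, where $t$ is regular and equal to $0$.
\end{proof}

In terms of valuations the statement holds in any characteristic.

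\begin{corollary}\label{cor-unram}
Let $L/K$ be a finite separable extension of function fields of dimension at least two.
There is an element $t \in K \setminus k$ such that $L/K$ is unramified at every discrete
valuation of $K$ which is trivial on $k(t)$.
\end{corollary}
\begin{proof}
Let $X$ and $x$ be as in Theorem \ref{thm-fields}, and let $t$ be any non-zero element of
the maximal ideal of $\OO_{X,x}$. A valuation with $v(t) = 0$ is not centered at $x$. So
the spectrum of its ring maps to $X \setminus \{x\}$, and over this open set the cover is
\'etale.
\end{proof}

\begin{example}
Let $\chr k \ne 2$, $K = k(a,b)$ and $L = K(\sqrt a, \sqrt b)$. This is the diagonal action
of $(\Z/2)^2$ on $\P^2$ from Example \ref{ex-cyclic}. We write down an element $t$ as in
Corollary \ref{cor-unram}, using the function
\[
\gamma(u) = \frac{u}{1+u^2},
\]
which is modelled on Kochen's operator \cite{Koc}. If $v$ is a discrete valuation of $K$
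and $v(u) \ne 0$, then $v(\gamma(u)) = |v(u)|$. Put
\[
c = \gamma(a)\,\gamma(ab^2), \qquad t = \gamma(bc^2).
\]
If $v(b)$ is odd, then $v(bc^2)$ is odd, and so $v(t) > 0$. If $v(a)$ is odd, then
\[
v(c) = |v(a)| + |v(a) + 2v(b)| \ge \max\big(2,\, 2|v(b)|\big),
\]
so that $v(bc^2) > 0$ and again $v(t) > 0$. Thus $v(t) = 0$ implies that $v(a)$ and $v(b)$
are both even, and then $L/K$ is unramified at $v$.

The three coordinate lines of $\P^2$, each of which is fixed by an involution, all lie in
the member $t = 0$ of this pencil. So does every curve with non-trivial generic stabilizer
which appears after equivariant blow ups.
\end{example}

\end{document}
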